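# Operator inequalities and similarity to a contraction: only the boundary matters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bello and Yakubovich proved that an operator $T$ with spectrum in the closed unit disc is similar to a contraction if $\sum\gamma_nT^{*n}T^n\ge0$, where $\gamma(t)=(1-t)\beta(t)$ and $\beta>0$ on $[0,1]$. We show that $\beta(1)>0$ suffices, and we obtain the same improvement of the later theorem of Abadias, Bello and Yakubovich. We then determine exactly which functions $\gamma$ holomorphic near the closed disc force similarity to a contraction. The results extend to commuting tuples and to multiply connected domains.

## 1. Introduction

Operators are bounded and act on a complex Hilbert space $H$, and $r(T)$ is the spectral radius. Power series $f=\sum f_nt^n$ have real coefficients, and
$$f[T]=\sum_{n\ge0}f_nT^{*n}T^n .$$
As in [ABY], $\mathcal A_T$ is the set of $f$ such that $\sum|f_n|<\infty$ and $\sum|f_n|T^{*n}T^n$ converges strongly. The subset on which this series converges in norm is $\mathcal A_T^0$. It contains every $f$ with $\sum|f_n|(1+\|T^n\|^2)<\infty$.

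### Previous results

Let $r(T)\le1$.

* **Bello and Yakubovich** [BY1, Theorem 1.1]. Let $\gamma=(1-t)\beta$, where $\sum|\beta_n|(1+\|T^n\|^2)<\infty$ and $\beta>0$ on $[0,1]$. If $\gamma[T]\ge0$, then $T$ is similar to a contraction.
* **Abadias, Bello and Yakubovich** [ABY, Theorem 1.1]. Let $\alpha\in\mathcal A_T$ and $\beta\in\mathcal A_T^0$, with $\beta>0$ on $[0,1]$. If $(\alpha\beta)[T]\ge0$, then $T$ is similar to an operator $S$ with $\alpha[S]\ge0$. For $\alpha=(1-t)^a$, such an $S$ is called an *$a$-contraction*.

To my knowledge, the second theorem is the strongest general result of this kind. Some particular functions $\beta$ with a zero in $[0,1)$ have also been treated. Cassier and Suciu [CS] handled $\beta=t^n$. For $\beta=t-r^2$ and invertible $T$, Bello and Yakubovich [BY2] showed that $T$ is a contraction and has the annulus $r\le|z|\le1$ as a complete $\sqrt2$-spectral set.

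### New results

**Theorem A.** *Let $r(T)\le1$, $\beta\in\mathcal A_T^0$ and $\beta(1)>0$. If $((1-t)\beta)[T]\ge0$, then $T$ is similar to a contraction. More generally, if $a>0$, $(1-t)^a\in\mathcal A_T$ and $((1-t)^a\beta)[T]\ge0$, then $T$ is similar to an $a$-contraction.*

Thus $\beta$ may have zeros of any multiplicity in $[0,1)$ and may change sign. Theorem A follows from a general cancellation theorem. For $0\le\rho<1$, let $\alpha^{(\rho)}$ be the power series with coefficients
$$\alpha^{(\rho)}_k=|\alpha_k|+\rho|\alpha_{k+1}|+\rho^2|\alpha_{k+2}|+\cdots .$$

**Theorem B.** *Let $r(T)\le1$, $0\le\rho<1$, $\alpha^{(\rho)}\in\mathcal A_T$ and $\beta\in\mathcal A_T^0$. Suppose that every $s\in[0,1]$ with $\beta(s)\le0$ satisfies $s<\rho^2$ and $\alpha(s)>0$. If $(\alpha\beta)[T]\ge0$, then $T$ is similar to an operator $S$ with $\alpha[S]\ge0$.*

The case $\rho=0$ is exactly [ABY, Theorem 1.1]. For holomorphic functions we obtain necessary and sufficient conditions.

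**Theorem C.** *Let $\gamma\not\equiv0$ be holomorphic near $\overline{\mathbb D}$. Consider the implication*
$$\gamma[T]\ge0\ \Longrightarrow\ T\text{ is similar to a contraction}.$$

*(a) It holds for all $T$ with $r(T)\le1$ if and only if either $\gamma(1)<0$, or $\gamma(1)=0$ and $\gamma'(1)<0$.*

*(b) It holds for all power bounded $T$ if and only if $\gamma(1)\le0$.*

*(c) If $\gamma$ is a polynomial, it holds for all $T$ if and only if $\gamma<0$ on $(1,\infty)$ and $1$ is not a multiple root of $\gamma$.*

For a tuple $T=(T_1,\dots,T_d)$, put $LX=L_TX=\sum_iT_i^*XT_i$. We call $T$ a *column contraction* if $LI\le I$.

**Theorem D.** *Let $T$ be a commuting tuple with joint approximate point spectrum in the closed unit ball. Let $\gamma=(1-t)\beta$, where $\sum|\beta_n|(1+\|L^nI\|)<\infty$ and $\beta(1)>0$. If $\sum\gamma_nL^nI\ge0$, then $T$ is jointly similar to a column contraction.*

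Rotational symmetry is not needed either. Let $W\supset\sigma(T)$ be open and $W^*=\{\bar z:z\in W\}$. For $p$ holomorphic on $W\times W^*$, Agler's hereditary calculus is
$$p[T]=\frac1{(2\pi i)^2}\oint\!\!\oint p(z,w)(w-T^*)^{-1}(z-T)^{-1}\,dz\,dw. \tag{1.1}$$
Call $p$ *Hermitian* if $p(z,\bar w)=\overline{p(w,\bar z)}$. In that case $p[T]$ is selfadjoint.

**Theorem E.** *Let $\Omega\subset\mathbb C$ be a bounded domain whose boundary consists of finitely many disjoint analytic Jordan curves, and let $\sigma(T)\subset\overline\Omega$. Let $p$ be Hermitian. Suppose that $p(z,\bar z)$ vanishes on $W\cap\partial\Omega$ and has negative outward normal derivative there. If $p[T]\ge0$, then $\overline\Omega$ is a complete $K$-spectral set for $T$, for some $K$.*

### Why a different method is needed

The proofs in [BY1, ABY] find a series $g$ such that $g$ and $g\beta$ have nonnegative coefficients and positive constant terms. No such $g$ exists if $\beta$ vanishes in $[0,1)$.

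Moreover, the argument of [BY1] uses only that $L$ is a positive map, so it applies to noncommuting tuples. For such tuples, *every* zero $s\in[0,1)$ of $\beta$ destroys the conclusion. Take
$$T_1=\begin{pmatrix}1&0\\0&\sqrt s\end{pmatrix},\qquad T_2=\begin{pmatrix}0&0\\1&0\end{pmatrix}.$$
The map $L\operatorname{diag}(a,b)=\operatorname{diag}(a+b,sb)$ has the distinct eigenvalues $1$ and $s$. Hence $L^nI$ is bounded, and $\sum\gamma_nL^nI=0$ for $\gamma=(1-t)\beta$. But $(LA)_{11}=A_{11}+A_{22}$, so no positive invertible $A$ satisfies $LA\le A$.

Our main new tool is a Riesz projection "modulo the defect operator" (Lemma 3.3). It exists even when the spectrum has no gap.

## 2. Positivity at a point

Let $T$ be a commuting $d$-tuple. Only Section 5 needs $d>1$. Write $\|(T-\lambda)x\|^2=\sum_i\|(T_i-\lambda_i)x\|^2$, and write $X\gg0$ if $X\ge\delta I$ for some $\delta>0$.

A *$\lambda$-sequence* is a sequence of unit vectors $x_j$ with $\|(T-\lambda)x_j\|\to0$. The points $\lambda$ that have one form the approximate point spectrum $\sigma_{ap}(T)$. A selfadjoint operator $E$ is *positive at $\lambda$* if
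$$\liminf_j\langle Ex_j,x_j\rangle>0\quad\text{for every $\lambda$-sequence }(x_j).$$
This holds vacuously outside $\sigma_{ap}(T)$. The definition is modelled on the spectral points of positive type in [LMM].

**Lemma 2.1.** *If $E$ is positive at every point of a closed set $\Sigma\subset\mathbb C^d$, there are $\delta,M>0$ such that*
$$\langle Ex,x\rangle+M\|(T-z)x\|^2\ge\delta\|x\|^2\qquad(z\in\Sigma,\ x\in H). \tag{2.1}$$
*For any selfadjoint $E$, the set of points at which $E$ is not positive is compact.*

*Proof.* If no such constants exist, there are $z_j\in\Sigma$ and unit vectors $x_j$ with $\langle Ex_j,x_j\rangle+j\|(T-z_j)x_j\|^2<1/j$. Then $\|(T-z_j)x_j\|\to0$, so $(z_j)$ is bounded, and $E$ is not positive at any of its limit points. This is a contradiction.

If (2.1) holds at one point, it holds nearby with $\delta/2$ in place of $\delta$. So the set where $E$ is not positive is closed. It lies in the bounded set $\sigma_{ap}(T)$. ∎

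The next lemma adapts Quillen's Fock space method [Qu].

**Lemma 2.2.** *If $E$ is positive at every point of $\mathbb C^d$, then $e^{NL}E\gg0$ for all large $N$.*

*Proof.* Let $\mu$ be the Gaussian measure on $\mathbb C^d$ with density $(N/\pi)^de^{-N|z|^2}$. The monomials $z^\nu$ are orthogonal in $L^2(\mu)$, with squared norms $\nu!/N^{|\nu|}$. Fix $x\in H$ and put
$$u(z)=\sum_\nu\frac{N^{|\nu|}}{\nu!}\bar z^\nu T^\nu x .$$
For every operator $X$,
$$\int\langle Xu,u\rangle\,d\mu=\sum_\nu\frac{N^{|\nu|}}{\nu!}\langle XT^\nu x,T^\nu x\rangle=\langle(e^{NL}X)x,x\rangle .$$
Let $s=\int\|u\|^2d\mu\ge\|x\|^2$ and $s_i=\int\|T_iu\|^2d\mu$. Orthogonality also gives
$$\int\langle T_iu,z_iu\rangle\,d\mu=s_i,\qquad
\int\|z_iu\|^2d\mu=\sum_\nu\frac{N^{|\nu|}}{\nu!}\,\frac{\nu_i+1}{N}\,\|T^\nu x\|^2=s_i+\frac sN .$$
Hence $\int\|(T-z)u(z)\|^2d\mu=sd/N$. Apply (2.1), with $\Sigma=\mathbb C^d$, to the vector $u(z)$ and integrate. We obtain $\langle(e^{NL}E)x,x\rangle\ge(\delta-Md/N)s$, so any $N>Md/\delta$ works. ∎

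Now let $d=1$. For $f\in\mathcal A_T$ there is a constant $C_f$ with $\sum|f_n|\|T^nx\|^2\le C_f\|x\|^2$. So for $X=X^*$ the formula
$$\langle(f(L)X)x,x\rangle=\sum_nf_n\langle XT^nx,T^nx\rangle$$
defines a bounded selfadjoint operator, and $f[T]=f(L)I$. By Fubini's theorem, $\mathcal A_T$ is an algebra and $f(L)g(L)=(fg)(L)$. This algebra contains $e^{Nt}$. If $f$ has nonnegative coefficients, then $f(L)$ preserves order.

We use two further facts.

**(F1)** If $A\gg0$ and $\alpha(L)A\ge0$, then $S=A^{1/2}TA^{-1/2}$ satisfies $\alpha[S]=A^{-1/2}(\alpha(L)A)A^{-1/2}\ge0$.

**(F2)** If $\beta\in\mathcal A_T^0$ and $(x_j)$ is a $\lambda$-sequence, then $\langle\beta[T]x_j,x_j\rangle\to\beta(|\lambda|^2)$. This is clear for polynomials and follows in general from norm convergence.

## 3. A local criterion, and proofs of Theorems A and B

**Theorem 3.1.** *Let $T$ be any operator, $0\le\rho<1$ and $\alpha^{(\rho)}\in\mathcal A_T$. Put*
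$$V=\{z\in\mathbb C:\ |z|<\rho,\ \alpha(|z|^2)>0\}.$$
*Suppose that $B=B^*$ satisfies $\alpha(L)B\ge0$ and is positive at every point of $\mathbb C\setminus V$. Then there is $A\gg0$ with $\alpha(L)A\ge0$.*

Note that $B\ge0$ is not assumed. The proof needs two lemmas.

**Lemma 3.2.** *Let $0<\rho<1$ and $f^{(\rho)}\in\mathcal A_T$.*

*(a) Let $R$ and $P=P^*$ act on a Hilbert space $\mathcal K$, with $\|R\|\le\rho$, and let $J:H\to\mathcal K$ be bounded. Put*
$$w(x)=\Big(\sum_kf_k^{(\rho)}\|(JT-RJ)T^kx\|^2\Big)^{1/2}.$$
*Then, with $C$ independent of $x$,*
$$\big|\langle (f(L_T)(J^*PJ))x,x\rangle-\langle(f(L_R)P)Jx,Jx\rangle\big|\le C\big(\|Jx\|\,w(x)+w(x)^2\big).$$

*(b) Let $B=B^*$ and $|\lambda|\le\rho$. If $(x_j)$ is a $\lambda$-sequence and $\langle Bx_j,x_j\rangle\to b$, then $\langle(f(L)B)x_j,x_j\rangle\to f(|\lambda|^2)\,b$.*

*Proof.* (a) Put
$$v_n=JT^nx-R^nJx=\sum_{k<n}R^{n-1-k}(JT-RJ)T^kx .$$
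By the Cauchy–Schwarz inequality,
$$\|v_n\|^2\le\frac1{1-\rho}\sum_{k<n}\rho^{n-1-k}\|(JT-RJ)T^kx\|^2 .$$
Therefore $\sum|f_n|\|v_n\|^2\le w(x)^2/(\rho(1-\rho))$. The difference to be estimated is at most
$$\|P\|\sum_n|f_n|\big(2\|Jx\|\|v_n\|+\|v_n\|^2\big).$$
Since $\sum|f_n|<\infty$, a second application of Cauchy–Schwarz proves (a).

(b) Apply (a) with $J=I$, $R=\lambda I$ and $P=B$. Then $w(x_j)^2\le C_{f^{(\rho)}}\|(T-\lambda)x_j\|^2\to0$. ∎

**Lemma 3.3.** *Let $U$ be a finite union of bounded open annuli or discs centred at $0$, with disjoint closures, whose boundary $\Gamma$ is a union of circles. Let $D\ge0$, and suppose that*
$$M(z)=(z-T)^*(z-T)+D$$
*is invertible for all $z\in\Gamma$. Then there are a Hilbert space $\mathcal K$, an operator $R$ on $\mathcal K$ and a bounded map $J:H\to\mathcal K$ such that:*

1. *$\sigma(R)\subset\overline U$ and $\|R\|\le\max_\Gamma|z|$;*
2. *$\|(JT-RJ)x\|^2\le C\langle Dx,x\rangle$ for some $C$ and all $x$;*
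3. *for each $\lambda\in U$ there is $C_\lambda$ such that, for all $x$,*
$$\|x\|\le C_\lambda\big(\|Jx\|+\|(T-\lambda)x\|+\|D^{1/2}x\|\big).$$

*Proof.* Let $\mathcal E$ be the closure in $L^2(\Gamma;H)$ of the $H$-valued functions holomorphic near $\overline U$. Put $\mathcal K=L^2(\Gamma;H)/\mathcal E$, and let $R$ be induced by multiplication by $z$. For $\zeta\notin\overline U$, multiplication by $(z-\zeta)^{-1}$ preserves $\mathcal E$ and induces an inverse of $R-\zeta$. This gives (1).

The functions $F(z)=M(z)^{-1}(z-T)^*$ and $G(z)=M(z)^{-1}D^{1/2}$ are continuous on $\Gamma$, and
$$F(z)(z-T)+G(z)D^{1/2}=I. \tag{3.1}$$
Let $Jx$ be the class of $F(\cdot)x$. By (3.1),
$$F(z)Tx-zF(z)x=G(z)D^{1/2}x-x .$$
Constant functions belong to $\mathcal E$, so (2) follows.

Orient $\Gamma$ as the boundary of $U$. By Cauchy's theorem, $h\mapsto\frac1{2\pi i}\int_\Gamma h\,dz$ vanishes on $\mathcal E$. It therefore induces a bounded map $\Pi:\mathcal K\to H$. For $\lambda\in U$, (3.1) gives
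$$\frac{x}{z-\lambda}=F(z)x+\frac{G(z)D^{1/2}x-F(z)(T-\lambda)x}{z-\lambda}.$$
Apply $\frac1{2\pi i}\int_\Gamma$. The left side becomes $x$, and the first term on the right becomes $\Pi Jx$. This proves (3). ∎

*Proof of Theorem 3.1.* It suffices to find a selfadjoint $E$ that is positive at every point of $\mathbb C$ and satisfies $\alpha(L)E\ge0$. Indeed, Lemma 2.2 then gives $A=e^{NL}E\gg0$, and $\alpha(L)A=e^{NL}\alpha(L)E\ge0$.

Let $Z\subset V$ be the compact set of points at which $B$ is not positive. If $Z$ is empty, take $E=B$. Otherwise $\rho>0$. Since $V$ is open and rotation invariant, there is a set $U$ of the shape required in Lemma 3.3 with $Z\subset U$ and $\overline U\subset V$. Put
$$D=\alpha(L)B\ge0,\qquad g=\alpha^{(\rho)}.$$
For $0<\tau<\rho$ we have $g_k^{(\tau)}\le g_k/(1-\tau/\rho)$, so $g^{(\tau)}\in\mathcal A_T$. Thus Lemma 3.2(b) applies to both $\alpha$ and $g$ at every $\lambda\in V$. Along a $\lambda$-sequence with $\langle Bx_j,x_j\rangle\to b$, it gives
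$$\langle Dx_j,x_j\rangle\to\alpha(|\lambda|^2)b,\qquad\langle(g(L)B)x_j,x_j\rangle\to g(|\lambda|^2)b. \tag{3.2}$$
In particular $b\ge0$, because $D\ge0$ and $\alpha(|\lambda|^2)>0$.

*Step 1: Lemma 3.3 applies.* Let $z\in\partial U\subset V\setminus Z$. If $M(z)$ were not invertible, there would be a $z$-sequence with $\langle Dx_j,x_j\rangle\to0$. Along a subsequence, $\langle Bx_j,x_j\rangle\to b$, and $b>0$ because $z\notin Z$. This contradicts (3.2). So we obtain $\mathcal K$, $R$ and $J$, with $\sigma(R)\subset V$ and $\|R\|\le\rho$.

*Step 2: a second solution of the inequality.* By (F2) applied to $R$, the operator $\alpha[R]$ is positive at every point, relative to $R$. By Lemma 2.2, for large $N$ the operator $P=e^{NL_R}I\ge I$ satisfies
$$\alpha(L_R)P=e^{NL_R}\alpha[R]\ge\delta I$$
for some $\delta>0$. Lemma 3.2(a) with $f=\alpha$, followed by Lemma 3.3(2), gives
$$\begin{aligned}
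\langle(\alpha(L)(J^*PJ))x,x\rangle&\ge\delta\|Jx\|^2-C\|Jx\|w(x)-Cw(x)^2\\
&\ge-C'w(x)^2\ \ge\ -c\,\langle(g(L)D)x,x\rangle
\end{aligned}$$
for some $c>0$. Since $g(L)D=\alpha(L)g(L)B$, the operator
$$E_\kappa=J^*PJ+c\,g(L)B+\kappa B$$
satisfies $\alpha(L)E_\kappa\ge0$ for every $\kappa\ge0$.

*Step 3: $E_\kappa$ is positive on $U$ for every $\kappa>0$.* Take $\lambda\in U$ and a $\lambda$-sequence. Pass to a subsequence along which $\langle E_\kappa x_j,x_j\rangle$ tends to its lower limit and $\langle Bx_j,x_j\rangle\to b\ge0$. By (3.2),
$$\langle E_\kappa x_j,x_j\rangle\ge\|Jx_j\|^2+\big(c\,g(|\lambda|^2)+\kappa\big)b+o(1).$$
If $b>0$, the limit is positive. If $b=0$, then $D^{1/2}x_j\to0$ by (3.2). Lemma 3.3(3) then gives $\liminf\|Jx_j\|>0$, and the limit is again positive.

*Step 4: $E_\kappa$ is positive outside $U$ for large $\kappa$.* The operator $B$ is positive at every point of the closed set $\mathbb C\setminus U$. By Lemma 2.1 there is $\delta'>0$ such that $\liminf\langle Bx_j,x_j\rangle\ge\delta'$ for all $\lambda\notin U$ and all $\lambda$-sequences. Take $\kappa>\|E_0\|/\delta'$ and $E=E_\kappa$. ∎

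**Corollary 3.4.** *Suppose that $B=B^*$ satisfies $T^*BT\le B$ and is positive at every $\lambda$ with $|\lambda|\ge1$. Then $T$ is similar to a contraction.*

*Proof.* The set where $B$ is not positive is a compact subset of $\mathbb D$, so it lies in $\{|z|<\rho\}$ for some $\rho<1$. Apply Theorem 3.1 with $\alpha=1-t$, and then (F1). ∎

*Proof of Theorem B.* Put $B=\beta[T]$. Then $\alpha(L)B=(\alpha\beta)[T]\ge0$. If $\lambda\in\sigma_{ap}(T)\setminus V$, the hypothesis gives $\beta(|\lambda|^2)>0$, so $B$ is positive at $\lambda$ by (F2). Apply Theorem 3.1 and (F1). ∎

*Proof of Theorem A.* Let $\alpha=(1-t)^a$, which is positive on $[0,1)$. Choose $\rho<1$ such that $\beta>0$ on $[\rho^2,1]$. We have $|\alpha_{n+1}|=|\alpha_n|\,|n-a|/(n+1)$, so $|\alpha_n|$ is eventually nonincreasing. Hence $\alpha_k^{(\rho)}\le|\alpha_k|/(1-\rho)$ for large $k$, and $\alpha^{(\rho)}\in\mathcal A_T$. Theorem B applies. ∎

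## 4. Proof of Theorem C, and sharpness

If $r(T)\le1$, every function holomorphic near $\overline{\mathbb D}$ belongs to $\mathcal A_T^0$. For counterexamples we use the weighted shifts $T_\Lambda e_k=(\Lambda_{k+1}/\Lambda_k)^{1/2}e_{k+1}$, $k\ge0$. The operator $\gamma[T_\Lambda]$ is diagonal, with entries $\Lambda_k^{-1}\sum_n\gamma_n\Lambda_{k+n}$.

**Part (a).** Suppose that $\gamma(1)<0$ and $\gamma[T]\ge0$. By (F2), $\sigma_{ap}(T)$ misses the unit circle, so Corollary 3.4 applies with $B=0$. If $\gamma(1)=0>\gamma'(1)$, apply Theorem A to $\beta=\gamma/(1-t)$, for which $\beta(1)=-\gamma'(1)>0$.

In all other cases $\gamma(1)\ge0$, and there is $c>0$ with $c\gamma(1)+\gamma'(1)\ge0$. For $\Lambda_k=k+c$,
$$\sum_n\gamma_n\Lambda_{k+n}=(k+c)\gamma(1)+\gamma'(1)\ge0,\qquad\|T_\Lambda^n\|^2=1+n/c. \tag{4.1}$$
So $r(T_\Lambda)=1$ and $\gamma[T_\Lambda]\ge0$, but $T_\Lambda$ is not power bounded.

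**Part (b), sufficiency.** By (a), we may assume $\gamma=(1-t)^m\beta$ with $m\ge1$ and $\beta(1)\ne0$. Put $B=\beta[T]$, so that $(1-L)^mB\ge0$.

Suppose that $k\ge2$ and $(1-L)^kB\ge0$. Then $E=(1-L)^{k-1}B$ satisfies $E\ge L^nE$ for all $n$. Hence
$$NE\ge\sum_{n<N}L^nE=(1-L^N)(1-L)^{k-2}B .$$
The right side is bounded in $N$, so $E\ge0$. By descending induction, $LB\le B$.

If $\beta(1)>0$, Corollary 3.4 applies to $B$. If $\beta(1)<0$, let $Q$ be the strong limit of the bounded increasing sequence $-L^nB$. Then $LQ=Q$ and $Q\ge-B$. By (F2), $Q$ is positive at every point of the unit circle, and Corollary 3.4 applies to $Q$.

**Part (b), necessity.** Let $\gamma(1)>0$. By Foguel's theorem [Fo], there is a power bounded operator $F_0$, on a space $H_0$, that is not similar to a contraction. On $H_0\oplus\ell^2(H_0)$ define
$$F(h,y_0,y_1,\dots)=(F_0h,\ h,\ y_0/2,\ y_1/2,\dots).$$
Then $\|Fx\|\ge\|x\|/2$. The operator $F$ is block triangular, and the off-diagonal block of $F^n$ has norm at most $2\sup_k\|F_0^k\|$. So $F$ is power bounded. It is not similar to a contraction, because $F_0^*$ is the restriction of $F^*$ to an invariant subspace.

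Put $T(x_1,\dots,x_n)=(Fx_n,x_1,\dots,x_{n-1})$, so that $T^n=F\oplus\dots\oplus F$. Then $T$ is power bounded and not similar to a contraction, and
$$\sigma_{ap}(T)\subset\{2^{-1/n}\le|z|\le1\}.$$
For large $n$, (F2) shows that $\gamma[T]$ is positive at every point. By Lemma 2.2, $A=e^{NL}I\ge I$ satisfies $\gamma(L)A\ge0$ for large $N$. By (F1), $T$ is similar to an operator $S$ with $\gamma[S]\ge0$. This $S$ is the required counterexample.

**Part (c).** If $\gamma(s)\ge0$ for some $s>1$, the scalar $\sqrt s$ is a counterexample. If $1$ is a multiple root, (a) provides one.

Conversely, assume the two conditions and let $\gamma[T]\ge0$. By (F2), $\sigma_{ap}(T)\subset\overline{\mathbb D}$. Since $\partial\sigma(T)\subset\sigma_{ap}(T)$, we get $r(T)\le1$. The conditions also force $\gamma(1)<0$ or $\gamma(1)=0>\gamma'(1)$, so (a) applies. ∎

Theorem A is also close to optimal without analyticity.

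**Proposition 4.1.** *Let $\sum|\beta_n|<\infty$ and $\gamma=(1-t)\beta$. Assume one of the following:*

*(i) $\beta(1)\le0$ and $\sum n|\beta_n|<\infty$;*

*(ii) $\beta(s_j)\le0$ for a sequence $s_j\to1$ in $(0,1)$.*

*Then there is an operator $T$ with $r(T)=1$, $\sum|\beta_n|\|T^n\|^2<\infty$ and $\gamma[T]\ge0$ that is not power bounded.*

*Proof.* In case (i), use (4.1) with $c=1$.

In case (ii), by dominated convergence we may pass to a subsequence with $\sum_j(1-s_j)<\infty$ and $\sum_j\sum_n|\beta_n|(1-s_j^n)<\infty$. Put $\Lambda_n=1+\sum_j(1-s_j^n)$. Then $\Lambda_n\to\infty$, $\Lambda_n=O(n)$ and $\sum|\beta_n|\Lambda_n<\infty$. Also $\Lambda_0=1$ and $\Lambda_{k+n}\le\Lambda_k+\Lambda_n-1\le\Lambda_k\Lambda_n$, so $\|T_\Lambda^n\|^2=\Lambda_n$. Finally,
$$\sum_n\gamma_n\Lambda_{k+n}=-\sum_js_j^k\gamma(s_j)\ge0.\qquad∎$$

Thus, among all summable $\beta$, only one case is not decided here: $\beta(1)=0$, $\beta>0$ on some interval $(1-\varepsilon,1)$, and $\sum n|\beta_n|=\infty$.

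## 5. Proof of Theorem D

We use two standard theorems.

* (Frazho, Bunce, Popescu; see [Po].) Every column contraction, commuting or not, is the restriction to a common invariant subspace of a column contraction $S$ with $S_iS_j^*=\delta_{ij}I$.
* (Paulsen [Pa, Theorem 9.1].) Every completely bounded unital homomorphism from a unital operator algebra into $B(H)$ is similar to a completely contractive one.

*Step 1: decay modulo a column contraction.* Put $B=\sum\beta_nL^nI$. Then $LB\le B$. Along a $\lambda$-sequence, $\langle(L^nI)x_j,x_j\rangle\to|\lambda|^{2n}$, so $B$ is positive at each point of the unit sphere. By Lemma 2.1, it is positive on $\{|z|\ge r\}$ for some $r\in(0,1)$.

Choose $\kappa$ with $\kappa(1-r^2)>\|B\|$. Then $B+\kappa(I-LI)$ is positive at every point. By Lemma 2.2 there are $N$ and $s\in(0,1)$ such that $P=e^{NL}I\ge I$ satisfies
$$e^{NL}B+\kappa(P-LP)\ge\kappa(1-s)P .$$
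Since $e^{NL}B\le e^NB$, we get $LP\le sP+cB$ with $c=e^N/\kappa$. Iterating and using $LB\le B$ gives
$$0\le L^nI\le L^nP\le s^nP+c\,\frac{1-s^n}{1-s}\,B .$$
Letting $n\to\infty$ shows that $B\ge0$.

Put $X=B^{1/2}$. Since $LB\le B$, the relations $Y_iX=XT_i$ define a column contraction $Y$ on $\overline{XH}$. For a multi-index $\nu$ with $|\nu|=n$, put $m_\nu=n!/\nu!$. Then $m_\nu T^{*\nu}T^\nu\le L^nI$, and therefore
$$m_\nu^{1/2}\|T^\nu y\|\le C\big(s^{n/2}\|y\|+\|Xy\|\big), \tag{5.1}$$
with $C$ independent of $n$. The same bound holds on direct sums of copies of $H$.

*Step 2: division of polynomials.* Let $p$ be a polynomial in noncommuting variables $Z_1,\dots,Z_d$ with matrix coefficients. Define $\|p\|$ as the supremum of $\|p(S)\|$ over all column contractions $S$. With these matrix norms, the scalar polynomials form a unital operator algebra.

Averaging over the tuples $e^{i\theta}S$ shows that each homogeneous part of $p$ has norm at most $\|p\|$. Fix $n\ge1$ and write
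$$p=p_{<n}+\sum_{|w|=n}p_wZ^w,\qquad p_\nu=m_\nu^{-1/2}\sum_{w\sim\nu}p_w .$$
Here $\deg p_{<n}<n$, so $\|p_{<n}\|\le n\|p\|$. The notation $w\sim\nu$ means that the word $w$ contains each letter $i$ exactly $\nu_i$ times. There are $m_\nu$ such words.

Suppose that $S_iS_j^*=\delta_{ij}I$. Then $S^w(S^{w'})^*=\delta_{ww'}I$ for words of equal length. So $Q=m_\nu^{-1/2}\sum_{w\sim\nu}(S^w)^*$ is an isometry, and $p_\nu(S)=(p-p_{<n})(S)\,Q$. By the extension theorem quoted above,
$$\|p_\nu\|\le(n+1)\|p\|. \tag{5.2}$$
The same orthogonality relation, applied to the homogeneous parts, shows that every coefficient of $p$ has norm at most $\|p\|$. Hence
$$M_k=\sup\{\|p(T)\|:\ \|p\|\le1,\ \deg p\le k\}<\infty,$$
where the supremum runs over all matrix sizes.

*Step 3: a uniform bound.* Because the $T_i$ commute,
$$p(T)=p_{<n}(T)+\sum_{|\nu|=n}m_\nu^{1/2}\,T^\nu p_\nu(T).$$
The sum has at most $(n+1)^d$ terms, and $Xp_\nu(T)=p_\nu(Y)X$. So (5.1) and (5.2) give
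$$M_k\le nM_{n-1}+C(n+1)^{d+1}\big(s^{n/2}M_k+\|X\|\big).$$
Fix $n$ with $C(n+1)^{d+1}s^{n/2}\le\frac12$. It follows that $\sup_kM_k<\infty$, that is, $p\mapsto p(T)$ is completely bounded. By Paulsen's theorem it is similar to a completely contractive homomorphism. The column with entries $Z_1,\dots,Z_d$ has norm at most one, so $T$ is jointly similar to a column contraction. ∎

## 6. Proof of Theorem E

The calculus (1.1) has the standard property that multiplying $q$ by $f(z)\overline{f(\bar w)}$ replaces $q[T]$ by $f(T)^*q[T]f(T)$. Along a $\lambda$-sequence, $(z-T)^{-1}x_j-(z-\lambda)^{-1}x_j\to0$ uniformly on the contours. Hence
$$\langle q[T]x_j,x_j\rangle\to q(\lambda,\bar\lambda). \tag{6.1}$$

Let $\Gamma_1,\dots,\Gamma_m$ be the boundary curves. Let $\Omega_k$ be the component of the complement of $\Gamma_k$ in the Riemann sphere that contains $\Omega$. Let $f_k:\Omega_k\to\mathbb D$ be a Riemann map. Since $\Gamma_k$ is analytic, $f_k$ extends univalently to a neighbourhood of $\overline{\Omega_k}$.

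*Step 1: each $f_k(T)$ is similar to a contraction.* Write $f=f_k$ and $h(z,w)=1-f(z)\overline{f(\bar w)}$. On $\sigma(T)\times\sigma(T)^*$, the function $h$ vanishes only at points $(\lambda,\bar\lambda)$ with $\lambda\in\Gamma_k$.

Near such a point, $u=f(z)$ and $v=\overline{f(\bar w)}$ are holomorphic coordinates, and $h=1-uv$. In these coordinates $p$ vanishes at $(u,1/u)$ for $u$ in an arc of the unit circle, hence for all nearby $u$. So $q=p/h$ extends holomorphically to a neighbourhood of $\sigma(T)\times\sigma(T)^*$, and it is Hermitian. For $\lambda\in\sigma(T)\cap\Gamma_k$, the value $q(\lambda,\bar\lambda)$ is the quotient of the outward normal derivatives of $p(z,\bar z)$ and $1-|f(z)|^2$. Both are negative, so $q(\lambda,\bar\lambda)>0$.

Put $S=f(T)$ and $B=q[T]$. Then $r(S)\le1$ and $B-S^*BS=p[T]\ge0$. Let $|\zeta|=1$ and $\lambda=f^{-1}(\zeta)$. The function $(z-\lambda)/(f(z)-\zeta)$ is holomorphic near $\overline\Omega$, so every $\zeta$-sequence for $S$ is a $\lambda$-sequence for $T$. By (6.1), $B$ is positive at $\zeta$ relative to $S$. By Corollary 3.4, $S$ is similar to a contraction.

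*Step 2: combining the boundary components.* This step is the classical splitting argument; compare [DP]. Let $F$ be a rational matrix function with poles off $\overline\Omega$ and $\sup_\Omega\|F\|\le1$. Cauchy's formula gives $F=\sum_kF_k$ in $\Omega$, where $F_k$ is the Cauchy integral of $F$ over $\Gamma_k$ and is holomorphic in $\Omega_k$.

The identity $F_k=F-\sum_{l\ne k}F_l$ extends $F_k$ holomorphically across $\Gamma_k$. Since the curves are disjoint, it also bounds $\|F_k\|$ on $\Gamma_k$, and hence on $\Omega_k$, by a constant depending only on $\Omega$. Now
$$F_k(T)=(F_k\circ f_k^{-1})(f_k(T)).$$
Step 1 and the matrix-valued von Neumann inequality bound $\|F_k(T)\|$ independently of $F$ and of the matrix size. Summing over $k$ proves the theorem. ∎

**Remark.** Take $\Omega=\mathbb D$ and $p=1-\theta(z)\overline{\theta(\bar w)}$, where $\theta$ is a nonconstant inner function whose extension by reflection is holomorphic near $\sigma(T)$. Theorem E then recovers the qualitative part of Badea's recent theorem [Ba]: if $\theta(T)$ is similar to a contraction, so is $T$.
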